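\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\usepackage{amssymb}

\def\dom{\operatorname{dom}}
\def\val{\operatorname{val}}
\def\res{\mathbin{\upharpoonright}}

\begin{document}

\title[Prescribing the $\pi$-weight spectrum]{Prescribing the $\pi$-weight
spectrum of countable Fr\'echet-Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uncountable $\pi$-weights of countable regular Fr\'echet-Urysohn spaces
can consistently form any prescribed set of uncountable cardinals that
contains $\omega_1$ and is closed under suprema of subsets of size at most
$\omega_1$. In our models the same set lists the sizes of the uncountable
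$\gamma$-sets. In particular the $\pi$-weight spectrum can have gaps, which
answers a question of Dow.
\end{abstract}

\maketitle

\section{Introduction}

A space is Fr\'echet-Urysohn if each point of the closure of a set is the
limit of a sequence from that set. All our spaces are regular and Hausdorff.
The $\pi$-weight of a space is the least size of a $\pi$-base, that is, of a
family of non-empty open sets having a member inside each non-empty open set.
Following Dow \cite{DowSpectrum}, the \emph{$\pi$-weight spectrum} is the set
of uncountable cardinals that occur as the $\pi$-weight of a countable
Fr\'echet-Urysohn space. Topological sums show that it is closed under
countable suprema. Answering a question of Juh\'asz, Dow \cite{DowFrechet}
proved that it always has a member that is at least $\mathfrak b$. It contains
$\mathfrak b$ itself if $\mathfrak p=\mathfrak b$ or $\mathfrak b=\mathfrak c$
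(see \cite{DowPecoraro,Scales}). The spectrum is $\{\omega_1\}$ in the Cohen
model \cite{BaDo2}, and the method of Hru\v s\'ak and Ramos-Garc\'ia
\cite{HrusakRamos} gives models in which it is $\{\mathfrak c\}$ with
$\mathfrak c>\omega_1$. The main theorems of \cite{DowSpectrum} say that it is
$\{\omega_1\}$ in the Miller model and that it consists of all uncountable
cardinals up to $\mathfrak c$ in the random real model. Each of these spectra
is an interval of cardinals. Question~2 of \cite{DowSpectrum}, repeated in
\cite{Scales}, asks whether the spectrum can fail to be an interval.

There is a parallel problem for the $\gamma$-sets of Gerlits and Nagy
\cite{Gerlits}, since an uncountable $\gamma$-set gives rise to a countable
Fr\'echet-Urysohn group whose weight is the size of the set. Orenshtein and
Tsaban \cite{OT} constructed a $\gamma$-set of size $\mathfrak p$ from
$\mathfrak p=\mathfrak b$, so $\omega_1$ is in the spectrum whenever
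$\mathfrak b=\omega_1$. There are no larger $\gamma$-sets in the Miller model
\cite{Haberl} or in the random real model \cite{DowSpectrum}.

We show that the spectrum can be prescribed almost at will. Let $S$ be a set of
uncountable cardinals that contains $\omega_1$ and is closed under suprema of
subsets of size at most $\omega_1$. Over any model of CH there is a ccc
extension in which $S$ is simultaneously the $\pi$-weight spectrum, the set of
sizes of uncountable $\gamma$-sets, and the set of weights of non-metrizable
countable Fr\'echet-Urysohn groups (Theorem~\ref{main}). The spectra found in
\cite{DowSpectrum} are two such sets. Another is $\{\omega_1,\omega_3\}$,
which answers Dow's question. It follows that the regular members of the
spectrum can form an arbitrary set of uncountable regular cardinals containing
$\omega_1$. It also follows that, for countable sets containing $\omega_1$,
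closure under suprema is the only restriction. We do not settle Moore's
question of whether $\mathfrak b$ is always in the spectrum.

The general plan, a finite support product analyzed by isomorphisms of names,
is the one used by Blass \cite{Blass} to prescribe the sizes of maximal almost
disjoint families with the posets of Hechler \cite{Hechler}; see also
\cite{ShelahSpinas}. From \cite{BaDo2} and \cite{DowSpectrum} we take the idea
of approximating a clopen set by the sets of points that single conditions
force into it. For Cohen forcing there are only countably many such
approximations. For our poset there are uncountably many, and the new step is
to cover them by countably many sets built from coordinates that the
$\pi$-base does not use.

\section{$\gamma$-sets in the product model}

We identify the Cantor set with $\mathcal P(\omega)$. A family of open subsets
of $\mathcal P(\omega)$ is an $\omega$-cover of $\Gamma\subset\mathcal P(\omega)$
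if every finite subset of $\Gamma$ is contained in one of its members. The set
$\Gamma$ is a \emph{$\gamma$-set} if from every $\omega$-cover of $\Gamma$ one
can choose a sequence such that each point of $\Gamma$ belongs to all but
finitely many of its terms. Here is the main result. In this section we define
the poset and obtain the $\gamma$-sets; the proof is finished in
Section~\ref{upper}.

\begin{theorem}[CH]\label{main}
Let $S$ be a set of uncountable cardinals such that $\omega_1\in S$ and
$\sup S'\in S$ for every non-empty $S'\subset S$ with $|S'|\le\omega_1$. Let
$\lambda\ge\sup S$ be a cardinal with $\lambda^\omega=\lambda$. There is a ccc
poset forcing that $\mathfrak c=\lambda$ and that the following are equivalent
for every uncountable cardinal $\nu$:
\begin{enumerate}
\item $\nu\in S$;
\item there is a $\gamma$-set of cardinality $\nu$;
\item there is a countable Fr\'echet-Urysohn topological group of weight $\nu$;
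\item there is a countable regular Fr\'echet-Urysohn space of $\pi$-weight $\nu$.
\end{enumerate}
\end{theorem}

Fix $S$ and $\lambda$ as in the theorem. Let $\langle\mu_i:i\in I\rangle$ list
$S$, with repetitions allowed, where $|I|=\lambda$. Choose pairwise disjoint
sets $\Xi_i$ and $\Lambda_i$ ($i\in I$) with $|\Xi_i|=\mu_i$ and
$|\Lambda_i|=\omega_1$. Members of $\Xi_i$ are \emph{point coordinates},
members of $\Lambda_i$ are \emph{cover coordinates}, and
$\Theta_i=\Xi_i\cup\Lambda_i$ is the $i$-th \emph{block}. Put
$\Theta=\bigcup_{i\in I}\Theta_i$.

A set $C\subset\mathcal P(\omega)$ has \emph{depth at most $n$} if
$r\in C\Leftrightarrow r\cap n\in C$ for all $r\subset\omega$. Let
$\mathcal C_k$ be the countable family of clopen sets that contain
$\mathcal P(k)$.

\begin{definition}
A condition $p\in R_i$ consists of an integer $n_p$ and a function, also called
$p$, with finite domain $\dom p\subset\Theta_i$, such that
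\begin{itemize}
\item $p(\xi)\subset n_p$ for $\xi\in\Xi_i\cap\dom p$;
\item $p(\beta)\in\prod_{k<n_p}\mathcal C_k$ for $\beta\in\Lambda_i\cap\dom p$,
and each $p(\beta)(k)$ has depth at most $n_p$.
\end{itemize}
We put $q\le p$ if $n_q\ge n_p$, $\dom q\supset\dom p$, and for all
$\xi\in\Xi_i\cap\dom p$ and $\beta\in\Lambda_i\cap\dom p$ we have
$q(\xi)\cap n_p=p(\xi)$, $q(\beta)\res n_p=p(\beta)$, and
\begin{equation}\label{promise}\tag{$*$}
q(\xi)\in q(\beta)(k)\quad\text{whenever } n_p\le k<n_q .
\end{equation}
The poset $P$ is the finite support product of the $R_i$ ($i\in I$).
\end{definition}

The bound on depths makes the order transitive. For
$p=\langle p_i:i\in I\rangle\in P$ we write $\dom p=\bigcup_i\dom p_i$, and
$p(t)=p_i(t)$ for $t\in\dom p_i$. For $K\subset\Theta$, let $P_K$ consist of
the conditions that have domain contained in $K$ and are trivial in each block
disjoint from $K$. Let $p\res K\in P_K$ be the natural restriction of $p$; it
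keeps $n_{p_i}$ in each block that meets $K$. Note that $P_K$ is countable if
$K$ is. To \emph{lengthen} a condition in $R_i$ means to increase its integer,
keep its values at point coordinates, and append copies of
$\mathcal P(\omega)$ to its values at cover coordinates. The result is an
extension.

\begin{lemma}\label{basic}
The poset $P$ is ccc and weakly homogeneous, and each $P_K$ is a complete
suborder of $P$.
\end{lemma}

\begin{proof}
Two conditions of $R_i$ that have the same integer and agree on their common
domain are both extended by their union. The $\Delta$-system lemma now gives
the ccc. By lengthening, conditions with disjoint domains are compatible.
Permutations of $\Theta$ that preserve every $\Xi_i$ and $\Lambda_i$ induce
automorphisms of $P$ and can move one finite set off another. This gives weak
homogeneity.

Restriction preserves the order, so for the last assertion it suffices to show
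that $p\in P$ is compatible with every $q\in P_K$ below $p\res K$. Work in a
block that meets $K$. Lengthen $p$ to $n_q$ and add to $q$ the resulting
values at the coordinates in $\dom p\setminus K$. This condition extends $q$,
and we check \eqref{promise} for $p$. If $\xi,\beta\in K$, it holds because
$q\le p\res K$. If $\beta\notin K$, the $k$-th value at $\beta$ is
$\mathcal P(\omega)$. If $\xi\notin K$, the value at $\xi$ is a subset of
$n_p\le k$, and so it belongs to every member of $\mathcal C_k$.
\end{proof}

Let $G$ be $P$-generic over the ground model $V$, and put $G_K=G\cap P_K$. Each
point coordinate $\xi$ gives a set $r_\xi\subset\omega$, and each cover
coordinate $\beta$ gives a sequence $c_\beta\in\prod_k\mathcal C_k$. A condition
$p$ is in $G$ exactly when these objects extend the values of $p$ and
$r_\xi\in c_\beta(k)$ for all $i$, all $\xi\in\Xi_i\cap\dom p$,
$\beta\in\Lambda_i\cap\dom p$, and all $k\ge n_{p_i}$. Thus $G_K$ is determined
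by the objects with coordinates in $K$. By the ccc, every real has a $P_K$-name
for some countable $K$. The $r_\xi$ are distinct: after lengthening a condition
we may put the new integers into its values at point coordinates in any way we
like. Since $|P|=\lambda=\lambda^\omega$, it follows that
$\mathfrak c=\lambda$ in $V[G]$.

\begin{lemma}\label{gamma}
In $V[G]$, the set $\Gamma_i=[\omega]^{<\omega}\cup\{r_\xi:\xi\in\Xi_i\}$ is a
$\gamma$-set of cardinality $\mu_i$, for each $i\in I$.
\end{lemma}

\begin{proof}
Every $\omega$-cover is refined by an $\omega$-cover consisting of clopen sets.
So let $p^*$ force that $\dot{\mathcal U}$ is a clopen $\omega$-cover of
$\Gamma_i$, where $\dot{\mathcal U}$ is a $P_K$-name and $K$ is countable.
Choose $\beta\in\Lambda_i\setminus K$. Each point of $\Gamma_i$ is in
$c_\beta(k)$ for all but finitely many $k$. Hence it suffices to show that
$p^*$ forces $c_\beta(k)\in\dot{\mathcal U}$ for infinitely many $k$.

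Let $p\le p^*$. We may assume that $\beta\in\dom p$ and that $k=n_{p_i}$ is as
large as we wish. Choose $q\le p$ and $C\in\mathcal C_k$ such that
\[
q\Vdash C\in\dot{\mathcal U}\ \text{ and }\ \dot r_\xi\in C
\text{ for all }\xi\in\Xi_i\cap\dom p .
\]
Arrange that $n_{q_i}$ exceeds both $k$ and the depth of $C$, so that
$q(\xi)\in C$ for these $\xi$. The displayed statement involves only
$P_{\Theta\setminus\{\beta\}}$-names, so $q\res(\Theta\setminus\{\beta\})$
forces it. Now change $q(\beta)$ to the sequence consisting of $p(\beta)$, then
$C$, and then copies of $\mathcal P(\omega)$. The new condition extends both
$p$ and $q\res(\Theta\setminus\{\beta\})$, and it forces
$c_\beta(k)=C\in\dot{\mathcal U}$.
\end{proof}

Once the covers of a block are known, its points are added by a product of
copies of a single poset. To state this precisely, fix $J\subset I$ and a set
$L$ with
\[
\bigcup_{i\in J}\Lambda_i\subset L\subset\bigcup_{i\in J}\Theta_i .
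\]
In $V[G_L]$ define, for $i\in J$, a poset $B_i$ of size $\omega_1$. Apart from a
largest element, its conditions are the triples $(n,s,E)$ such that
$s\subset n<\omega$, $E\subset\Lambda_i$ is finite, and $c_\beta(k)$ has depth
at most $n$ for all $\beta\in E$ and $k<n$. Put $(n',s',E')\le(n,s,E)$ if
$n'\ge n$, $s'\cap n=s$, $E'\supset E$, and $s'\in c_\beta(k)$ whenever
$\beta\in E$ and $n\le k<n'$. For $K\supset L$, let $Q_K$ be the finite support
product whose factors are
\begin{itemize}
\item a copy of $B_i$ for each $i\in J$ and each $\xi\in(K\cap\Xi_i)\setminus L$;
\item the poset $P_{K\cap\Theta_j}$ for each $j\in I\setminus J$.
\end{itemize}

\begin{lemma}\label{factor}
There is a dense embedding of $P$ into $P_L*\dot Q_\Theta$ which, for each
$K\supset L$, restricts to a dense embedding of $P_K$ into $P_L*\dot Q_K$. The
copy of $B_i$ at $\xi$ adds the real $r_\xi$.
\end{lemma}

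\begin{proof}
The image of $p$ has first coordinate $p\res L$. Its entry at
$\xi\in(\Xi_i\cap\dom p)\setminus L$, for $i\in J$, is
$(n_{p_i},p(\xi),\Lambda_i\cap\dom p)$, and its entry at $j\notin J$ is $p_j$.
The condition $p\res L$ decides $c_\beta(k)$ for $\beta\in\Lambda_i\cap\dom p$
and $k<n_{p_i}$. So for $\xi\notin L$ the requirement \eqref{promise} is just
the corresponding requirement in $B_i$, and the map is an order embedding.

Given a condition of $P_L*\dot Q_K$, extend its first coordinate to some $q$
that decides the second. Arrange that $E\subset\dom q$ and $n\le n_{q_i}$ for
each of the finitely many entries $(n,s,E)$ from a copy of some $B_i$. Add the
coordinate of each such entry to $q$, with value $s$, and append the entries at
the blocks outside $J$. Since $s\in c_\beta(k)$ for all $k\ge n$, the image of
this member of $P_K$ is below the given condition.
\end{proof}

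\section{Fr\'echet-Urysohn spaces in the product model}\label{upper}

We now show that no cardinal outside $S$ is in the spectrum. The
Fr\'echet-Urysohn property enters only through the next lemma. For nowhere
dense sets it is due to Barman and Dow \cite{Barman}.

\begin{lemma}\label{escape}
Let $x$ be a non-isolated point of a Fr\'echet-Urysohn space, and let $Y_m$
$(m\in\omega)$ be subsets such that every finite union of them has empty
interior. Then some infinite set converges to $x$ and has finite intersection
with each $Y_m$.
\end{lemma}

\begin{proof}
Choose points $x_m\ne x$ converging to $x$, and open sets $O_m\ni x_m$ with
$x\notin\overline{O_m}$. Let
$F=\bigcup_m\bigl(O_m\setminus(Y_0\cup\dots\cup Y_m)\bigr)$. Each $x_m$ is in
$\overline F$, so $x\in\overline F\setminus F$ and some infinite $D\subset F$
converges to $x$. The set $D$ has finite intersection with each $O_m$, and
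$D\cap Y_m\subset\bigcup_{k<m}O_k$.
\end{proof}

\begin{theorem}[CH]\label{omit}
If $\nu\notin S$ is an uncountable cardinal, then in $V[G]$ no countable
regular Fr\'echet-Urysohn space has $\pi$-weight $\nu$.
\end{theorem}

\begin{proof}
Suppose otherwise, and note that $\nu\ge\omega_2$. By homogeneity there is a
name $\dot\tau$ that is forced by $1$ to be a regular Fr\'echet-Urysohn topology
on $\omega$ of $\pi$-weight $\nu$. Fix $\nu$ many nice names for the members of
a $\pi$-base. For each nice name $\dot Z$ for a subset of $\omega$, fix a nice
name $\dot Z^\circ$ for the $\dot\tau$-interior of the $\dot\tau$-closure of
$\dot Z$. We will contradict Lemma~\ref{escape}.

\medskip
\noindent\emph{Choosing clopen sets.}
In $V$ we choose, by recursion on $\alpha<\omega_2$, a countable
$K_\alpha\subset\Theta$ and a nice $P_{K_\alpha}$-name $\dot U_\alpha$. At
stage $\alpha$ let
\begin{align*}
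J_\alpha&=\{i\in I:\Theta_i\cap K_{\alpha'}\ne\emptyset
   \text{ for some }\alpha'<\alpha\},\\
L_\alpha&=\bigcup_{\alpha'<\alpha}K_{\alpha'}\cup\bigcup_{i\in J_\alpha}\Lambda_i,\\
\theta_\alpha&=\sup\bigl(\{\omega_1\}\cup
   \{\mu_i:i\in J_\alpha,\ \mu_i\le\nu\}\bigr).
\end{align*}
The sets $J_\alpha$ and $L_\alpha$ have size at most $\omega_1$. By the
hypothesis on $S$ we have $\theta_\alpha\in S$, and therefore
$\theta_\alpha<\nu$.

By CH and the ccc, for each finite $a\subset\Theta$ there are at most
$\omega_1$ nice $P_{L_\alpha\cup a}$-names for subsets of $\omega$. Closing off
in $\omega$ steps, we obtain $T_\alpha\subset\Theta$ of size at most
$\theta_\alpha$ such that
\begin{enumerate}
\item[(a)] $L_\alpha\subset T_\alpha$, and $\Xi_i\subset T_\alpha$ whenever
$i\in J_\alpha$ and $\mu_i\le\nu$;
\item[(b)] if $a\subset T_\alpha$ is finite and $\dot Z$ is a nice
$P_{L_\alpha\cup a}$-name for a subset of $\omega$, then $\dot Z^\circ$ is a
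$P_{T_\alpha}$-name.
\end{enumerate}
Call the names $\dot Z$ in (b) \emph{$\alpha$-simple}. There are fewer than
$\nu$ of them, so it is forced that the non-empty sets among the corresponding
$\dot Z^\circ$ do not form a $\pi$-base. Countable regular spaces are
zero-dimensional, so some non-empty clopen set contains none of these non-empty
sets. We can therefore choose $\dot U_\alpha$, and then $K_\alpha$, so that
\begin{enumerate}
\item[(c)] $1$ forces that $\dot U_\alpha$ is a non-empty clopen set and that,
for every $\alpha$-simple $\dot Z$, if $\dot Z\subset\dot U_\alpha$ then
$\dot Z^\circ=\emptyset$.
\end{enumerate}
Singletons have $\alpha$-simple names, so $\dot U_\alpha$ is forced to contain
no isolated point.

\medskip
\noindent\emph{Making the names isomorphic.}
By CH there is $A\subset\omega_2$ of size $\omega_2$ such that the $K_\alpha$
($\alpha\in A$) form a $\Delta$-system with root $K^*$, and the sets
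$\{i:\Theta_i\cap K_\alpha\ne\emptyset\}$ ($\alpha\in A$) form a
$\Delta$-system with root $J$. Let $L=K^*\cup\bigcup_{i\in J}\Lambda_i$. After
removing from $A$ its least element and at most $\omega_1$ others, we have
\[
J\subset J_\alpha,\qquad L\subset L_\alpha,\qquad K_\alpha\cap L=K^*
\qquad(\alpha\in A).
\]
Split $K_\alpha\setminus K^*$ into three parts:
\begin{itemize}
\item $K^1_\alpha$ is the set of its elements in
$T_\alpha\cap\bigcup_{i\in J}\Xi_i$;
\item $K^2_\alpha$ is the set of its elements in
$\bigl(\bigcup_{i\in J}\Xi_i\bigr)\setminus T_\alpha$;
\item $K^3_\alpha$ is the set of its elements in blocks with index outside $J$.
\end{itemize}
By (a), $K^2_\alpha$ meets only blocks with $\mu_i>\nu$. No block meets
$K^3_\alpha$ for two different $\alpha\in A$.

Let $W=V[G_L]$, which is a model of CH. By Lemma~\ref{factor}, $V[G]$ is an
extension of $W$ by the ccc product $Q_\Theta$. In $W$ the name $\dot U_\alpha$
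becomes a nice name for $Q^1_\alpha\times Q^2_\alpha\times Q^3_\alpha$. Here
$Q^1_\alpha$ and $Q^2_\alpha$ are the products of the copies of the $B_i$
indexed by $K^1_\alpha$ and $K^2_\alpha$, and $Q^3_\alpha=P_{K^3_\alpha}$ is
countable. There are at most $\omega_1$ possibilities for the function
$i\mapsto(|K^1_\alpha\cap\Xi_i|,|K^2_\alpha\cap\Xi_i|)$ on $J$ and for the
isomorphism type of $Q^3_\alpha$. Once these are fixed, there are at most
$\omega_1$ nice names. Shrinking $A$ in $W$ to another set of size $\omega_2$,
we may therefore identify all the products
$Q^1_\alpha\times Q^2_\alpha\times Q^3_\alpha$ ($\alpha\in A$) with one product
$Q^1\times Q^2\times Q^3$, and all the names $\dot U_\alpha$ with one name
$\dot U$. On the first two factors the identifications are induced by bijections
of coordinates that preserve blocks. Let $H^j_\alpha\subset Q^j$ ($j=1,2,3$) be
the filters obtained from $G$ through the $\alpha$-th identification. Then
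\[
U_\alpha=\val_G(\dot U_\alpha)
 =\val_{H^1_\alpha\times H^2_\alpha\times H^3_\alpha}(\dot U).
\]

\medskip
\noindent\emph{The countable family.}
In $V$, take a set $N\subset\Theta$ of size $\nu$ that contains $L$ and all the
$K_\alpha$, and such that our names for the $\pi$-base are $P_N$-names. If
$\mu_i>\nu$, then $\Xi_i\setminus N$ is infinite. So in $W$ we can choose
pairwise disjoint sets $K'_n$ ($n\in\omega$) of point coordinates outside $N$,
each having as many elements in every block as the sets $K^2_\alpha$
($\alpha\in A$) do. The factors indexed by $K'_n$ form another copy of $Q^2$.
Let $H'_n\subset Q^2$ be its generic filter. Also choose, in $W$, distinct
$\alpha_n\in A$ ($n\in\omega$).

The filters $H^1_{\alpha_n}\times H'_n\times H^3_{\alpha_n}$ ($n\in\omega$) are
generic over $W$ for the finite support product of $\omega$ copies of
$Q^1\times Q^2\times Q^3$. By density,
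\begin{enumerate}
\item[(d)] every condition of $Q^1\times Q^2\times Q^3$ belongs to
$H^1_{\alpha_n}\times H'_n\times H^3_{\alpha_n}$ for some $n$.
\end{enumerate}

Let $\alpha\in A$, let $a$ be a finite set of coordinates of $Q^1$, and let
$b\in Q^2$ and $e\in Q^3$. Write $H^1_\alpha\res a$ for the set of members of
$H^1_\alpha$ with support contained in $a$. With $\Vdash$ computed in $W$, put
\[
Z(\alpha,a,b,e)=\{y\in\omega:(h,b,e)\Vdash y\in\dot U
  \text{ for some }h\in H^1_\alpha\res a\}.
\]
By the product lemma, this is the set of $y$ such that $(1,b,e)$ forces
$y\in\dot U$ over $W[H^1_\alpha\res a]$, in the product of the remaining
factors. It can only grow if $a$ is enlarged or if $b$ or $e$ is strengthened.
For $e\in H^3_{\alpha_n}$ put
\[
Y(n,a,e)=\bigcup_{b\in H'_n}Z(\alpha_n,a,b,e).
\]
Since $Q^3$ is countable and $Q^1$ has countably many coordinates, there are
only countably many sets $Y(n,a,e)$. In the following claims, topological
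terms refer to $\val_G(\dot\tau)$.

\begin{claim}\label{one}
If $e\in H^3_\alpha$, then $Z(\alpha,a,b,e)$ is nowhere dense for every $a$ and
every $b\in Q^2$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $Z=Z(\alpha,a,b,e)$, and let $a'\subset K^1_\alpha$ correspond to $a$. Then
$Z\in V[G_{L\cup a'}]$. Since $L\subset L_\alpha$ and $a'\subset T_\alpha$,
there is an $\alpha$-simple name $\dot Z$ with $Z=\val_G(\dot Z)$.

Pass to a further extension containing a filter $H\subset Q^2$ that is generic
over $V[G]$ and has $b\in H$. Replace the factor $H^2_\alpha$ of $G$ by $H$ and
leave the other factors unchanged. This gives a filter $G^*$ that is
$P$-generic over $V$. As $K^2_\alpha\cap T_\alpha=\emptyset$, we have
$G^*\cap P_{T_\alpha}=G\cap P_{T_\alpha}$. By (a) and (b), the names $\dot Z$
and $\dot Z^\circ$ have the same values under $G^*$ as under $G$. Since $b\in H$
and $e\in H^3_\alpha$, the definition of $Z$ gives
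\[
Z\subset\val_{H^1_\alpha\times H\times H^3_\alpha}(\dot U)
 =\val_{G^*}(\dot U_\alpha).
\]
Applying (c) to $G^*$, we get
$\val_G(\dot Z^\circ)=\val_{G^*}(\dot Z^\circ)=\emptyset$.
\end{proof}

\begin{claim}\label{two}
Every finite union of sets $Y(n,a,e)$ has empty interior.
\end{claim}

\begin{proof}[Proof of Claim]
By monotonicity it is enough to consider a union $\bigcup_{n<m}Y(n,a_n,e_n)$.
Suppose that it contains a member $O$ of our $\pi$-base. Let $W'$ be the
extension of $W$ by all factors of $Q_\Theta$ except those indexed by
$\bigcup_{n<m}K'_n$. Then $O$ and the filters $H^1_{\alpha_n}$ belong to $W'$,
and $V[G]=W'[H'_0\times\dots\times H'_{m-1}]$. Choose $b_n\in H'_n$ ($n<m$) so
that $\langle b_n:n<m\rangle$ forces, over $W'$, that
$O\subset\bigcup_{n<m}Y(n,a_n,e_n)$. By Claim~\ref{one} there is a point
\[
y\in O\setminus\bigcup_{n<m}Z(\alpha_n,a_n,b_n,e_n).
\]

Fix $n<m$. Over $W[H^1_{\alpha_n}\res a_n]$ the condition $(1,b_n,e_n)$ does
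not force $y\in\dot U$, so it has an extension $(h',b'_n,e')$ that forces
$y\notin\dot U$. If $b\in Q^2$ is compatible with $b'_n$, then $(1,b,e_n)$ is
compatible with $(h',b'_n,e')$, and hence $y\notin Z(\alpha_n,a_n,b,e_n)$. It
follows that $\langle b'_n:n<m\rangle$ forces, over $W'$, that $y$ is in none
of the sets $Y(n,a_n,e_n)$. This condition extends $\langle b_n:n<m\rangle$,
which is a contradiction.
\end{proof}

Since $A$ is uncountable, there is an $x\in\omega$ that belongs to $U_\alpha$
for uncountably many $\alpha\in A$. By the remark after (c), $x$ is not
isolated.

\begin{claim}\label{three}
Every infinite set that converges to $x$ is mod finite contained in one of the
sets $Y(n,a,e)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $D$ converge to $x$, and take a countable $K\in V$ with $D\in V[G_K]$. For
all but countably many $\alpha\in A$, the set $K$ is disjoint from
$K^1_\alpha\cup K^2_\alpha$ and from every block that meets $K^3_\alpha$. Choose
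such an $\alpha$ with $x\in U_\alpha$. By Lemma~\ref{factor}, the filter
$H^1_\alpha\times H^2_\alpha\times H^3_\alpha$ is generic over $V[G_{L\cup K}]$,
and this model contains $D$.

There is an $m$ with $D\setminus m\subset U_\alpha$. So some condition $(h,b,e)$
forces $D\setminus m\subset\dot U$ over $V[G_{L\cup K}]$. The statement
$(h,b,e)\Vdash y\in\dot U$ is absolute, so it holds in $W$ for each
$y\in D\setminus m$. By (d) there is an $n$ with $h\in H^1_{\alpha_n}$,
$b\in H'_n$ and $e\in H^3_{\alpha_n}$. If $a$ is the support of $h$, then
\[
D\setminus m\subset Z(\alpha_n,a,b,e)\subset Y(n,a,e).\qedhere
\]
\end{proof}

Claims~\ref{two} and \ref{three} contradict Lemma~\ref{escape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $P$ is ccc and forces $\mathfrak c=\lambda$.
Lemma~\ref{gamma} shows that (1) implies (2), and Theorem~\ref{omit} shows that
(4) implies (1). The other two implications are well-known theorems of ZFC
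(compare \cite{Gerlits}), and we recall the arguments.

Let $\Gamma$ be a $\gamma$-set of size $\nu$. The characteristic functions of
the clopen subsets of $\mathcal P(\omega)$, restricted to $\Gamma$, form a
countable dense subgroup $X$ of $2^\Gamma$. Being dense, $X$ has weight $\nu$.
If $0$ is in the closure of $F\subset X$, then the complements of the clopen
sets representing members of $F$ form an $\omega$-cover of $\Gamma$. The
$\gamma$-property then gives a sequence from $F$ converging to $0$. So $X$ is
Fr\'echet-Urysohn, and (2) implies (3). Finally, (3) implies (4) because a
topological group is regular and its weight equals its $\pi$-weight.
\end{proof}

\begin{corollary}[CH]
For every set $C$ of uncountable regular cardinals with $\omega_1\in C$, there
is a ccc extension in which the regular members of the $\pi$-weight spectrum
are exactly the members of $C$.
\end{corollary}

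\begin{proof}
Apply Theorem~\ref{main} to the set $S$ of suprema of non-empty subsets of $C$
of size at most $\omega_1$. Each member of $S\setminus C$ is larger than
$\omega_1$ and has cofinality at most $\omega_1$, so it is singular.
\end{proof}

\begin{corollary}[CH]
A countable set $S$ of uncountable cardinals with $\omega_1\in S$ is the
$\pi$-weight spectrum in some ccc extension if and only if it contains the
supremum of each of its non-empty subsets. In particular, it is consistent that
the spectrum is $\{\omega_1,\omega_3\}$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{main}. For necessity, a topological sum of countably
many countable Fr\'echet-Urysohn spaces of uncountable $\pi$-weight is again
such a space, and its $\pi$-weight is the supremum of those of the summands.
\end{proof}

Theorem~\ref{main} also shows that the spectrum need not have a largest element:
let $S$ be the set of uncountable cardinals below $\aleph_{\omega_2}$.

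Two cases separate Theorem~\ref{main} from a description of all possible
spectra. The first concerns limits of cofinality $\omega_1$. Only closure under
countable suprema is known to be necessary, whereas we used closure under
suprema of size $\omega_1$ to see that $\theta_\alpha<\nu$.

\begin{question}
Can the $\pi$-weight spectrum omit the supremum of $\omega_1$ many of its
members?
\end{question}

The second concerns spectra that omit $\omega_1$. By \cite{OT} these require
$\mathfrak b>\omega_1$. In our models every real is added by a countable poset,
so the ground model reals are unbounded and $\mathfrak b=\omega_1$. For the same
reason the models do not bear on Moore's question, which is Question~1 of
\cite{DowSpectrum}.

\begin{question}
Can the $\pi$-weight spectrum omit $\omega_1$ and also have a gap? For example,
can it be $\{\omega_2,\omega_4\}$?
\end{question}

\end{document}
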